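\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\eps}{\varepsilon}

\title{Majority as a Best Response:\\
Short Proofs of Tight Bounds for Correlation Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ``Majority is Least Stable'' conjecture and the ``Non-Interactive Correlation Distillation for Erasures'' conjecture each assert that Majority is extremal among certain Boolean functions on $n$ bits. \citet{kkm} located, nearly exactly, the noise parameters at which these assertions are true.

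We give a short proof of their theorems, with better bounds. Let $\theta_n = \frac{4}{(n-1)(n+3)}$, and let $q$ be the probability that a bit is flipped (in the first problem) or revealed (in the second). For odd $n \ge 5$, both conjectures are true for $0 < q \le \theta_n$ and false for $\theta_{n-2} \le q < 1/2$. This also removes a factor-$2$ gap in the erasure problem. The positive results, including the case $n = 3$, come from one pointwise inequality and one shifting step.
\end{abstract}

\section{Introduction}

In \emph{Non-Interactive Correlation Distillation (NICD)}, Alice holds a uniform string $x \in \cube$ and Bob holds a corrupted copy of it. Without communicating, they try to output the same random bit. We are concerned with two kinds of corruption, and both can be described by a random set $S \subseteq [n]$ that contains each coordinate independently with probability $q$. In the first, the coordinates in $S$ are flipped. In the second, Bob sees only the coordinates in $S$.

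\subsection{Bit Flips and the ``Majority is Least Stable (MLS)'' Conjecture}

Write $x^{\oplus S}$ for $x$ with the coordinates in $S$ negated. If both players apply $f : \cube \to \{-1,1\}$, the correlation of their outputs is the \emph{noise stability}
\[
\Stab_{1-2q}[f] := \Ex_{x,S}\big[f(x) f(x^{\oplus S})\big].
\]
\citet{bks} conjectured that, for odd $n$, no linear threshold function (LTF) is less stable than $\Maj_n(x) := \sign(x_1 + \dots + x_n)$. \citet{gopi} disproved this for each odd $n \ge 5$, but also showed that it is true once $q$ is small enough in terms of $n$. The case $n=3$ is true for all $q < 1/2$ \citep{bs}.

\subsection{Erasures and the ``NICD for Erasures (NICD-E)'' Conjecture}

The erasure model goes back to \citet{yang}. If Alice applies $f$ and Bob guesses her output as well as he can from $x_S$, their correlation is
\[
\Phi_q[f] := \Ex_{x,S}\Big[\,\big|\Ex[f \mid x_S]\big|\,\Big].
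\]
\citet{ow} conjectured that Majority is the best unbiased choice of $f$ when $q < 1/2$. \citet{ix} found a counterexample with $n = 5$ and $q = 0.4$, and proved the conjecture for $q$ small enough in terms of $n$.

\subsection{Our Contributions}

\citet{kkm} showed that both conjectures change from true to false at $q = \Theta(1/n^2)$. We reprove their three theorems from scratch, with the same or wider ranges of $q$.

\paragraph{Where the conjectures fail.}
The earlier proof evaluates Gopi's counterexample once for each objective. We observe that $\Stab_{1-2q}[f] = 1 - 2\Phi_q[f]$ for \emph{every} unbiased LTF. So one evaluation suffices, and it ends in a one-line comparison of two polynomials.

\paragraph{Where the conjectures hold.}
The earlier proof treats the sets with $|S| = 1$, $|S| = 2$ and $|S| \ge 3$ separately, and does so for each objective. It then needs a weaker estimate for non-unate functions and a further reduction for $n=3$.

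We do not split according to $|S|$. If $f$ is monotone, Bob has an optimal strategy that outputs $b$ whenever all the bits he sees equal $b$. For small $q$, this property alone makes Majority Alice's best response at every single input $x$. The same argument applies to bit flips, and it covers $n = 3$. A shifting step then shows that only unate functions can maximize $\Phi_q$.

\subsection{Related Work \& Discussion}

The closest work is \citet{kkm}, and we keep several of its ingredients. The formula for the gap of Gopi's function is theirs, as is the cancellation between two binomials used to obtain it. They also test Majority against Bob's optimal strategy for $f$, and they use monotonicity to determine that strategy on one or two equal bits. What we add is to use any number of equal bits, to put noise stability in the same form, and to fix $x$ before averaging over $S$. The resulting argument extends the classical proof that Majority maximizes the sum of the degree-one Fourier coefficients \citep[Theorem~2.33]{odbook}.

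Lemma~\ref{lem:identity} is essentially the key identity in the proof by \citet{peres} of his noise sensitivity bound for LTFs, read as a statement about erasures. The shifting in Lemma~\ref{lem:shift} is that of \citet{kleitman}. It was applied to NICD with bit flips by \citet{mo}, and to convex functionals of the noise operator by \citet{lm}.

\medskip
\noindent\emph{Remark.} \citet{ix} noted that they knew of no implication between the two problems. By Lemma~\ref{lem:identity}, NICD-E at $(n,q)$ implies MLS for unbiased LTFs at $(n,q)$. Since $1 - \frac{4}{\pi}\arcsin\sqrt{q} = \frac{2}{\pi}\arcsin(1-2q)$, the same holds for the refined conjectures stated by \citet{kkm}: the bound $\Phi_q[f] \le \frac{2}{\pi}\arcsin\sqrt q$ would give $\Stab_\rho[f] \ge \frac{2}{\pi}\arcsin\rho$ for unbiased LTFs. We do not prove either refined conjecture, nor do we determine the exact transition point between $\theta_n$ and $\theta_{n-2}$.

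\section{The Two Conjectures}

Throughout, $n = 2h+1 \ge 3$, $q \in (0,1/2)$, and $x$ and $S$ are independent and distributed as above. We set $\sign(0) = 0$. It is convenient to replace stability by \emph{noise sensitivity},
\[
\NS_q[f] := \Pr_{x,S}\big[f(x) \ne f(x^{\oplus S})\big] = \tfrac12\big(1 - \Stab_{1-2q}[f]\big),
\]
so that both conjectures say that Majority is a maximizer.

A function $f : \cube \to \{-1,1\}$ is \emph{unbiased} if $\Ex[f] = 0$. It is \emph{monotone} if it is non-decreasing in each coordinate, and \emph{unate} if it becomes monotone after negating some of its inputs. Such \emph{sign flips} do not change $\Ex[f]$, $\NS_q[f]$ or $\Phi_q[f]$. Every LTF is unate. The unbiased LTFs are the functions $\sign(\langle w, x\rangle)$ for which $\langle w,x\rangle$ has no zero on the cube.\footnote{A halfspace $\{\langle w,x\rangle \ge t\}$ is either contained in $\{\langle w,x\rangle > 0\}$ or contains $\{\langle w,x\rangle \ge 0\}$. By the symmetry $x \mapsto -x$, it has measure $1/2$ only if all three sets coincide.}

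\begin{conjecture}[MLS, \citet{bks}]
Every LTF $f$ satisfies $\NS_q[f] \le \NS_q[\Maj_n]$.
\end{conjecture}

\begin{conjecture}[NICD-E, \citet{ow}]
Every unbiased $f$ satisfies $\Phi_q[f] \le \Phi_q[\Maj_n]$.
\end{conjecture}

Let $e \in \cube$ consist of $h+1$ entries $1$ followed by $h$ entries $-1$. The counterexample $g_n$ of \citet{gopi} is obtained from $\Maj_n$ by negating its values at $e$ and $-e$. It is an unbiased LTF, because
\[
g_n(x) = \sign\Big((n-1)\sum_{i=1}^n x_i - \langle e, x\rangle\Big).
\]
Indeed, for $x \ne \pm e$ we have $|\langle e,x\rangle| \le n-2$, so the first term decides the sign, while at $x = \pm e$ the linear form equals $\mp 1$.

\section{Our Results}

The ranges of $q$ are expressed through
\[
\theta_n := \frac{4}{(n-1)(n+3)} = \frac{1}{h(h+2)}, \qquad\text{so that}\qquad \theta_{n-2} = \frac{1}{h^2-1} \quad (n \ge 5).
\]

\begin{theorem}\label{thm:false}
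For odd $n \ge 5$ and $\theta_{n-2} \le q < 1/2$, the unbiased LTF $g_n$ satisfies
\begin{enumerate}
\item[(i)] $\Stab_{1-2q}[g_n] < \Stab_{1-2q}[\Maj_n]$, and
\item[(ii)] $\Phi_q[g_n] > \Phi_q[\Maj_n]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:true}
Let $n \ge 3$ be odd and $0 < q \le \theta_n$. Suppose that $f : \cube \to \{-1,1\}$ is not obtained from $\Maj_n$ by sign flips.
\begin{enumerate}
\item[(i)] If $f$ is unate, then $\Stab_{1-2q}[f] > \Stab_{1-2q}[\Maj_n]$.
\item[(ii)] If $f$ is unbiased, then $\Phi_q[f] < \Phi_q[\Maj_n]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
For $n = 3$, both conclusions of Theorem~\ref{thm:true} hold for all $q \in (0,1/2)$.
\end{theorem}

These statements contain Theorems 9--11 of \citet{kkm}, including their equality cases. Their counterexample is stated for $q > \eps_n$. Their positive results are stated for $q < \gamma_n$ when $f$ is unate and unbiased, and for $q < \gamma'_n$ in the erasure problem when $f$ is only unbiased. For $n \ge 5$, their thresholds compare with ours as follows:
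\[
\gamma'_n = \frac{2}{(n+2)(n-1)} \;<\; \gamma_n = \frac{4}{(n+7)(n-1)} \;<\; \theta_n \;<\; \theta_{n-2} \;<\; \eps_n = \frac{4}{(n-3)^2+6}.
\]
In particular, the transition for NICD-E over all unbiased functions is at $(4+o(1))/n^2$. Previously it was known to lie between $(2-o(1))/n^2$ and $(4+o(1))/n^2$.

\section{Where the Conjectures Fail (Proof of Theorem~\ref{thm:false})}

\subsection{The Two Objectives Agree on LTFs}

\begin{lemma}\label{lem:identity}
If $f$ is an unbiased LTF, then $\Phi_q[f] = \NS_q[f]$.
\end{lemma}

\begin{proof}
Let $f(x) = \sign(\langle w,x\rangle)$, fix $S$, and put $U = \sum_{i \in S} w_i x_i$ and $V = \sum_{i \notin S} w_i x_i$. Then $f(x) \ne f(x^{\oplus S})$ exactly when $|U| > |V|$, and $|U| = |V|$ never occurs. Given $x_S$, the variable $V$ is symmetric, so
\[
\Ex[f \mid x_S] = \Ex\Big[\tfrac12\big(\sign(U+V) + \sign(U-V)\big) \,\Big|\, x_S\Big] = \sign(U)\cdot\Pr\big[\,|U| > |V| \,\big|\, x_S\big].
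\]
The last probability is $0$ when $U = 0$, so it always equals $|\Ex[f \mid x_S]|$. Now average over $x_S$ and $S$.
\end{proof}

\subsection{The Gap of the Counterexample}

By Lemma~\ref{lem:identity}, both parts of Theorem~\ref{thm:false} are equivalent to $\NS_q[g_n] > \NS_q[\Maj_n]$.

The two functions differ on whether they separate $x$ from $x^{\oplus S}$ only if exactly one of these points is in $\{e,-e\}$. Both functions are odd and the two points are exchangeable, so the four ways this can happen contribute equally. Take the case $x = e$ and $S \notin \{\emptyset,[n]\}$. Passing from $\Maj_n$ to $g_n$ then changes the indicator of separation by $\Maj_n(e^{\oplus S})$. Hence
\[
2^{n-2}\big(\NS_q[g_n] - \NS_q[\Maj_n]\big) = \Ex_S\big[\Maj_n(e^{\oplus S})\big] - \big((1-q)^n - q^n\big).
\]

Let $I$ and $J$ count the elements of $S$ among the first $h$ and the last $h$ coordinates. The entries of $e^{\oplus S}$ sum to $2(J-I) + z$, where the middle entry $z \in \{-1,1\}$ is independent of $(I,J)$ and has mean $1-2q$. The events $I < J$ and $I > J$ cancel, so $\Ex_S[\Maj_n(e^{\oplus S})] = (1-2q)\Pr[I = J]$. With $t = q/(1-q) < 1$, the right-hand side above becomes
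\[
(1-2q)(1-q)^{2h}\left(\sum_{k=0}^{h}\binom{h}{k}^2 t^{2k} - \sum_{k=0}^{2h} t^k\right).
\]
Since $q \ge 1/(h^2-1)$, we have $t^{-1} + 1 + t = 1/q + t < h^2$. As $h \ge 2$, and $\binom hk \ge h$ for $0<k<h$, it follows that
\[
\sum_{k=0}^{2h} t^k \;\le\; 1 + t^{2h} + (t^{-1} + 1 + t)\sum_{k=1}^{h-1} t^{2k} \;<\; \sum_{k=0}^{h}\binom{h}{k}^2 t^{2k}.
\]
So the gap is positive. \qed

\section{Where the Conjectures Hold (Proof of Theorem~\ref{thm:true})}\label{sec:true}

\subsection{Two Lemmata}

The first lemma handles monotone functions, for both objectives at once. Define
\[
\kappa := 2(1-q)^h - 1 - (1-q)^n + q^n .
\]

\begin{lemma}\label{lem:gap}
Let $f : \cube \to \{-1,1\}$ be monotone. Then
\[
\NS_q[\Maj_n] - \NS_q[f] \ge \kappa \cdot \Ex|\Maj_n - f|.
\]
If $f$ is also unbiased, the same inequality holds with $\Phi_q$ in place of $\NS_q$.
\end{lemma}

\begin{proof}
Write $M = \Maj_n$. The objective under consideration has the form $\Psi[\varphi] = \Ex_S \Ex_x |P_S\varphi(x)|$, where
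\[
P_S\varphi(x) = \tfrac12\big(\varphi(x) - \varphi(x^{\oplus S})\big) \ \text{ for } \NS_q,
\qquad\qquad
P_S\varphi(x) = \Ex[\varphi \mid x_S] \ \text{ for } \Phi_q .
\]
For $S \notin \{\emptyset, [n]\}$, define
\[
\sigma_S(x) := \begin{cases} b & \text{if all entries of $x_S$ equal $b$,}\\ \sign(P_S f(x)) & \text{otherwise.}\end{cases}
\]
If all entries of $x_S$ equal $b$, monotonicity gives $b \cdot P_S f(x) \ge 0$ (for $\Phi_q$ this uses $\Ex[f] = 0$). Thus $\sigma_S \cdot P_S f = |P_S f|$ everywhere. Moreover, $\sigma_S(x^{\oplus S}) = -\sigma_S(x)$ in the case of $\NS_q$, and $\sigma_S$ depends only on $x_S$ in the case of $\Phi_q$. Either way, $\Ex_x[\sigma_S \cdot P_S\varphi] = \Ex_x[\sigma_S \cdot \varphi]$ for every function $\varphi$. Since $|\sigma_S| \le 1$, we obtain
\begin{equation}\label{eq:linear}
\Ex_x|P_S M| - \Ex_x|P_S f| \;\ge\; \Ex_x\big[\sigma_S \cdot (M - f)\big].
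\end{equation}
Set $\sigma_\emptyset = \sigma_{[n]} = 0$. Then \eqref{eq:linear} holds for these two sets as well, because $P_\emptyset f = 0$ and $|P_{[n]} f| \le 1 = |P_{[n]} M|$. Averaging over $S$ and using $M - f = |M-f| \cdot M$ gives
\[
\Psi[M] - \Psi[f] \;\ge\; \Ex_x\Big[\,|M(x) - f(x)| \cdot \Ex_S\big[M(x)\,\sigma_S(x)\big]\Big].
\]

Now fix $x$, and choose a set $W$ of $h+1$ coordinates on which $x$ equals $M(x)$. The product $M(x)\sigma_S(x)$ is $1$ if $\emptyset \ne S \subseteq W$, is $0$ if $S \in \{\emptyset,[n]\}$, and is at least $-1$ otherwise. As $\Pr[S \subseteq W] = (1-q)^h$, we conclude that
\[
\Ex_S\big[M(x)\,\sigma_S(x)\big] \;\ge\; \big((1-q)^h - (1-q)^n\big) - \big(1 - (1-q)^h - q^n\big) = \kappa. \qedhere
\]
\end{proof}

The second lemma disposes of non-unate functions in the erasure problem.

\begin{lemma}\label{lem:shift}
Every maximizer of $\Phi_q$ among unbiased functions $f : \cube \to \{-1,1\}$ is unate.
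\end{lemma}

\begin{proof}
Suppose that $f$ is unbiased and not unate. Then for some $i$ we have $f = a + x_i d$, where the functions $a$ and $d$ do not depend on $x_i$, and $d$ takes both signs. Let $f' = a + x_i|d|$. This swaps the two values of $f$ on each edge in direction $i$ along which $f$ decreases, so $f'$ is Boolean and unbiased.

If $i \notin S$, then $\Ex[f' \mid x_S] = \Ex[f \mid x_S]$. If $S = T \cup \{i\}$ with $i \notin T$, we average over $x_i$ using $\frac12(|\alpha+\beta| + |\alpha-\beta|) = \max\{|\alpha|,|\beta|\}$, and get
\[
\Ex_x\big|\Ex[f \mid x_S]\big| = \Ex_x \max\Big\{\big|\Ex[a \mid x_T]\big|,\ \big|\Ex[d \mid x_T]\big|\Big\}.
\]
Replacing $d$ by $|d|$ cannot decrease this quantity. For $T = \emptyset$ we have $\Ex[a] = 0$, so it increases strictly, from $|\Ex[d]|$ to $\Ex|d|$. Hence $\Phi_q[f'] > \Phi_q[f]$.
\end{proof}

\subsection{Completing the Proof}

Put $u = (1-q)^h$. Bernoulli's inequality gives $u^2 \ge 1 - 2hq$ and $0 \le 1-u \le hq$. So for $0 < q \le \theta_n$,
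\begin{equation}\label{eq:kappa}
\kappa = qu^2 - (1-u)^2 + q^n \;>\; q(1-2hq) - h^2q^2 = q\big(1 - h(h+2)q\big) \;\ge\; 0 .
\end{equation}

\paragraph{Noise stability.}
After sign flips, $f$ is monotone and different from $\Maj_n$. As $\kappa > 0$, Lemma~\ref{lem:gap} gives $\NS_q[f] < \NS_q[\Maj_n]$, which is (i).

\paragraph{Erasures.}
Take any unbiased maximizer of $\Phi_q$. By Lemma~\ref{lem:shift}, it is monotone after sign flips. As $\kappa > 0$, Lemma~\ref{lem:gap} forces this monotone function to be $\Maj_n$. So every unbiased function that is not a sign flip of $\Maj_n$ has a strictly smaller value, which is (ii). \qed

\section{Three Bits (Proof of Theorem~\ref{thm:three})}

Section~\ref{sec:true} used the assumption $q \le \theta_n$ only to show that $\kappa > 0$. For $n = 3$, the equality in \eqref{eq:kappa} reads
\[
\kappa = q(1-q)^2 - q^2 + q^3 = q(1-q)(1-2q),
\]
which is positive for all $q \in (0,1/2)$. \qed

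\begin{thebibliography}{99}

\bibitem[Benjamini et~al.(1999)]{bks}
I.~Benjamini, G.~Kalai, and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
\emph{Publications Math\'ematiques de l'IH\'ES}, 90:5--43, 1999.

\bibitem[Biswas and Sarkar(2023)]{bs}
A.~Biswas and P.~Sarkar.
On the ``majority is least stable'' conjecture.
\emph{Information Processing Letters}, 179, 2023.

\bibitem[Gopi(2013)]{gopi}
S.~Gopi.
Stability of linear threshold functions. 2013. As cited in \citet{kkm}.

\bibitem[Ivanisvili and Xie(2025)]{ix}
P.~Ivanisvili and X.~Xie.
Counterexample to majority optimality in NICD with erasures.
arXiv:2510.20013, 2025.

\bibitem[Kamath et~al.(2026)]{kkm}
P.~Kamath, R.~Kumar, and P.~Manurangsi.
When majority fails: Tight bounds for correlation distillation conjectures.
arXiv:2604.06590 and ECCC TR26-063, 2026.

\bibitem[Kleitman(1966)]{kleitman}
D.~J. Kleitman.
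Families of non-disjoint subsets.
\emph{Journal of Combinatorial Theory}, 1:153--155, 1966.

\bibitem[Li and M\'edard(2018)]{lm}
J.~Li and M.~M\'edard.
Boolean functions: Noise stability, non-interactive correlation distillation, and mutual information.
arXiv:1801.04462, 2018.

\bibitem[Mossel and O'Donnell(2005)]{mo}
E.~Mossel and R.~O'Donnell.
Coin flipping from a cosmic source: On error correction of truly random bits.
\emph{Random Structures \& Algorithms}, 26(4):418--436, 2005.

\bibitem[O'Donnell(2014)]{odbook}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[O'Donnell and Wright(2012)]{ow}
R.~O'Donnell and J.~Wright.
A new point of NP-hardness for Unique Games.
In \emph{STOC}, pages 289--306, 2012.

\bibitem[Peres(2004)]{peres}
Y.~Peres.
Noise stability of weighted majority.
arXiv:math/0412377, 2004.

\bibitem[Yang(2007)]{yang}
K.~Yang.
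On the (im)possibility of non-interactive correlation distillation.
\emph{Theoretical Computer Science}, 382(2):157--166, 2007.

\end{thebibliography}

\end{document}
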